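\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}\newcommand{\Hc}{\mathcal H}\newcommand{\Lc}{\mathcal L}
\newcommand{\Q}{\mathcal Q}\newcommand{\Cc}{\mathcal C}\newcommand{\M}{\mathcal M}
\newcommand{\Ro}{\mathsf R_\theta}
\newcommand{\eps}{\varepsilon}\newcommand{\om}{\omega}\newcommand{\p}{\partial}
\newcommand{\meas}{\operatorname{meas}}\newcommand{\Lip}{\mathrm{Lip}}
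\renewcommand{\Re}{\operatorname{Re}}

\title[KAM for derivative Klein Gordon equations]{KAM for the Klein Gordon equation on spheres with nonlinearities of any order less than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a KAM theorem, with linear stability, for Hamiltonian Klein Gordon equations on spheres and Zoll manifolds of any dimension whose nonlinearity contains any number $\varkappa<2$ of derivatives. On spheres, for a generic cubic term and almost every mass, no external parameter is needed. The range of $\varkappa$ is optimal: for $\varkappa=2$, linear stability can fail on every sphere of dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

In one space dimension, KAM theory covers semilinear wave equations \cite{Kuk}, nonlinearities with one derivative \cite{BBP} and, in part, quasi-linear equations \cite{BFPT,X}. In higher dimension, Nash--Moser methods produce quasi-periodic solutions on tori and homogeneous spaces \cite{Bou,BCP}, with no information on their stability. Linear stability was obtained on tori in \cite{EK}, and external parameters were removed for the beam equation in \cite{EGK}.

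Gr\'ebert \cite{G} constructed linearly stable tori for the Klein Gordon equation on $\Sp^2$, with a nonlinearity $g(x,u)$ and a finite rank multiplier as external parameter. Gr\'ebert and Paturel \cite{GP} extended this to $\Sp^d$ and noted that their method applies to Zoll manifolds. Liu, Qi and Shi \cite{LQS} weakened the assumption on the gradient of the perturbation. In all three works the Hessian of the perturbation has to be regularizing. The results we know for unbounded perturbations on these manifolds concern linear equations: slow growth of Sobolev norms \cite{BGMR} and reducibility of the Schr\"odinger equation \cite{FGN}; see also \cite{SL} for a linear dispersion law. Here we determine how many derivatives the nonlinearity may contain.

\medskip

Let us describe the obstacle. The Klein Gordon frequencies on a sphere form clusters at distance about one from each other. A nonlinearity with $\varkappa$ derivatives has a Hessian of order $a=\varkappa-1$, which spreads the $j$-th cluster over a width $\eps j^a$. For $a<0$ the clusters shrink, and this is what makes the second Melnikov conditions tractable in \cite{G,GP}. For $a>0$ they overlap. A pseudodifferential normal form still moves the perturbation into the normal frequencies $\mu_b$, up to a smoothing remainder. But the $\mu_b$ then vary with the tangential frequency $\om$ at a speed which is unbounded in $j$. A divisor $\om\cdot k+\mu_b-\mu_{b'}$ with $|k|\ll j$ has no reason to be monotone in $\om$, and the usual measure estimate breaks down.

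We therefore allow these divisors to vanish, and impose the second Melnikov condition only for $|k|>\eta j$, with $\eta$ a small constant. This suffices to prevent the remaining resonances from forming long chains. They fall into finite clusters, which one rotation removes.

\medskip

We turn to the results. Let $M$ be a Zoll manifold of dimension $d$ (all geodesics are closed, with least period $2\pi$), for instance $\Sp^d$. Let $m>0$ and $\Lambda=(m-\Delta)^{1/2}$. Fix any real orthonormal eigenfunctions $\Psi_1,\dots,\Psi_n$, with $\Lambda\Psi_l=\lambda_l\Psi_l$, and put $M_\rho=\sum_l\rho_l\langle\cdot,\Psi_l\rangle\Psi_l$ for $\rho\in[0,2]^n$. We consider
\begin{equation}\label{KG}
(\p_t^2-\Delta+m+M_\rho)u+\eps\nabla P(u)=0,\qquad P(u)=\int_M G(x,Au)\,dx,
\end{equation}
where $G$ is real and smooth, and $A$ is a finite family of real pseudodifferential operators of order $\varkappa/2$. The nonlinearity $g(x,u)$ corresponds to $\varkappa=0$. With $A=\Lambda^{\varkappa/2}$ and $u=\Lambda^{\varkappa/2}v$ one obtains the nonlinearity $g(x,\Lambda^\varkappa v)$. Fix actions $I_l>0$. For $\eps=0$ there is the invariant torus
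$$u_1(\theta,x)=\sum_l\sqrt{2I_l/\om_l(\rho)}\,\cos\theta_l\,\Psi_l(x),\qquad \om_l(\rho)=(\lambda_l^2+\rho_l)^{1/2}.$$
Linear stability of order $s$ means that the linearized equation is reducible, with elliptic normal part, in $H^{r+1/2}\times H^{r-1/2}$ for $0\le r\le s$; see Definition \ref{stable}.

\begin{theorem}\label{thmKG}
Let $\varkappa<2$ and $s\ge1$. There is $\alpha=\alpha(n,d,s,\varkappa)>0$ such that, for $\eps$ small enough, the following holds for all $\rho\in[0,2]^n$ outside a Borel set of measure at most $C\eps^\alpha$. There are $u\in C^\infty(\T^n\times M)$ and $\om'\in\R^n$ with
$$\|u-u_1\|_{C^s}\le\eps^{11/12},\qquad|\om'-\om(\rho)|\le C\eps,$$
such that $u(\theta+t\om',x)$ solves \eqref{KG} and is linearly stable of order $s$. If $\nabla P$ vanishes on the span of the $\Psi_l$, then $u=u_1$ and $\om'=\om(\rho)$. The constant $C$ and the threshold for $\eps$ are uniform for $G$ in a bounded subset of $C^\infty$.
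\end{theorem}

Several $\Psi_l$ may share an eigenvalue, so the admissibility condition of \cite{G,GP} is not needed. The multiplier $\delta M_\rho$, $\rho\in[1,2]^n$, of these papers is covered when $\eps\le\delta^{2n/\alpha}$, with exceptional measure $C\eps^{\alpha/2}$. Our tori are smooth; we do not claim analyticity in $\theta$ for analytic $G$.

In the same range of $\varkappa$ the multiplier can be dispensed with.

\begin{theorem}\label{thmfree}
Let $d\ge2$ and let $0\le j_1<\dots<j_n$ be integers. There are an open dense set of $\sigma\in C^\infty(\Sp^d,\R)$ and a set of masses $m>0$ of full measure with the following property. Let $\varkappa<2$, $s\geq1$, and let $g(x,y)=\sigma(x)y^3+O(y^4)$ be smooth. There is a cube $\D\subset\R^n$ such that, for $\eps$ small and all $\nu\in\D$ outside a set of measure at most $C\eps$, the equation
\begin{equation}\label{free}
(\p_t^2-\Delta+m)u+g(x,\Lambda^\varkappa u)=0,\qquad x\in\Sp^d,
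\end{equation}
has a smooth solution $u(\theta+t\om,x)$, linearly stable of order $s$, with
$$\om_l=\sqrt{j_l(j_l+d-1)+m}+\eps\nu_l,\qquad
\Big\|\eps^{-1/2}u-\sum_l\Re(e^{-i\theta_l}Y_l)\Big\|_{C^s}\le\eps^{11/12}.$$
Here $Y_l$ is a complex spherical harmonic of degree $j_l$ with $C^{-1}\le\|Y_l\|_{L^2}\le C$.
\end{theorem}

Finally, Theorem \ref{thmKG} is false for $\varkappa=2$, even for local equations.

\begin{theorem}\label{thmsharp}
Let $M=\Sp^d$, $d\ge2$, $n=1$, and let $\Psi_1$ be constant. There are a sequence $\eps\to0$ and quadratic forms $h_\eps(x,y)$ on $T^*_x\Sp^d$, bounded in $C^\infty$, such that the following holds for
$$P(u)=\frac12\int_{\Sp^d}h_\eps(x,u)(du,du)\,dx .$$
The gradient $\nabla P$ vanishes on constants, so that $u_1(t\om(\rho))$ solves \eqref{KG}. For all but finitely many $\rho\in[0,2]$, every closed subspace of finite codimension of $H^1\times L^2$ contains data whose linearized evolution is unbounded. In particular $u_1$ is not linearly stable.
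\end{theorem}

Two questions are not settled here: the case of constant $\sigma$ in Theorem \ref{thmfree}, and existence without stability for $\varkappa=2$.

\medskip

The first two theorems follow from an abstract result stated in Section \ref{s2}. Section \ref{s3} contains these deductions and the proof of Theorem \ref{thmsharp}. Section \ref{s4} puts the linearized operator in normal form, Section \ref{s5} reduces it, and Section \ref{s6} constructs the tori. Several tools are borrowed. The averaging in Section \ref{s4} is that of \cite{BGMR}. Paying for weak Melnikov conditions with a smoothing remainder is an idea of \cite{BBHM}, also used in \cite{FGN}. Rotations removing resonances go back to \cite{MP,E}. The triangular form of the linearized equation follows \cite{BB}, and testing the parameters only on the limit of the iteration follows \cite{BCP}. The instability mechanism is a variant of Mather's acceleration, see \cite{GT}.

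\section{Setting and abstract KAM theorem.}\label{s2}

\noindent{\bf Operators.} Let $\Hc=L^2(M,\C)$, with Hermitian product $\langle\cdot,\cdot\rangle$ and real scalar product $(\cdot,\cdot)=\Re\langle\cdot,\cdot\rangle$. Operators are real-linear, and adjoints and gradients refer to $(\cdot,\cdot)$. Each operator splits as $R=R^-+R^+$, with $R^-$ complex-linear and $R^+$ antilinear. \emph{Hermitian} means symmetric and complex-linear. We write $\Psi^r$ for the Fr\'echet space of maps $z\mapsto Bz+B'\bar z$, where $B,B'$ are scalar pseudodifferential operators with symbols in $S^r_{1,0}$.

\smallskip
\noindent{\bf Cluster structure.} By \cite{CdV} there is a function $K$ of $\Delta$ with spectrum in $\{2,3,\dots\}$ such that $\Lambda-K$ is a constant plus an operator of order $-1$. Let $\E_1,\dots,\E_n$ be nonzero orthogonal complex subspaces, each inside an eigenspace of $\Delta$. Put $\E=\oplus\E_l$, and let $z_l=\pi_lz$ be the projection of $z$ on $\E_l$. We redefine $K=1$ on $\E$, and call the eigenvalues of $K$ \emph{levels}. The levels $j\le N$ have total multiplicity at most $CN^d$. Eigenvalues of $\Lambda|_{\E^\perp}$ of different levels are uniformly separated.

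\smallskip
\noindent{\bf Linear spaces.} A function on $\T^n\times M$ decomposes as $\sum e^{ik\cdot\theta}h_{k,j}$ with $Kh_{k,j}=jh_{k,j}$. We equip $X^s=H^s(\T^n\times M)$ with the norm $\|h\|_s^2=\sum\max(|k|,j)^{2s}\|h_{k,j}\|^2$, and denote by $\Pi_N$ the projector on $\max(|k|,j)\le N$. Integrals over $\T^n$ are averages, and $\p_\om=\om\cdot\p_\theta$.

\smallskip
\noindent{\bf Parameters.} The parameter $\nu$ ranges over a closed cube $\D\subset\R^n$. All the data below are smooth in $\nu$ on a fixed neighbourhood of $\D$. They may depend on $\eps$, provided they stay in bounded sets, and constants depend only on these sets and on the constants in the hypotheses. A superscript $\Lip$ on a norm denotes its supremum plus the Lipschitz constant in $\nu$. We write $T=O(\delta)$ in a Fr\'echet space if $|T|^{\Lip}\le C\delta$ for every seminorm. For functions and for pseudodifferential operators this includes all derivatives in $\theta$.

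\smallskip
\noindent{\bf The Hamiltonian.} Let $\om^0$ belong to a compact subset of $(0,\infty)^n$. Let $\Lambda_0$ equal $\om^0_l$ on $\E_l$ and $\Lambda$ on $\E^\perp$. We study $i\dot z=\nabla H$ for
$$H(z;\nu)=\tfrac12(\Lambda_0z,z)+\eps f(z;\nu).$$
We always write $\om=\om^0+\eps\nu$. A map $z(\theta)$ is an invariant torus of $H(\cdot;\nu')$ with frequency $\om$ if
$$F(z,\nu';\nu):=-i\p_\om z+\Lambda_0z+\eps\nabla f(z;\nu')=0 .$$

\subsection{Hypotheses.}\ 

\noindent{\bf Hypothesis A1 -- Order.} We have $f=\int_MG(x,A(\nu)z;\nu)\,dx$, where $G$ is real and smooth, $A$ is a finite family in $\Psi^{a/2}$, and $0\le a<1$.

\smallskip
Thus $\nabla^2f=A^*G''A\in\Psi^a$ at smooth $z$.

\smallskip
\noindent{\bf Hypothesis A2 -- Non resonance.} For some integer $\tau_0\ge1$ and some $\alpha>0$,
$$|\om^0\cdot k+l|\ge\eps^\alpha|k|^{-\tau_0},\qquad|\om^0\cdot k+\lambda\pm\lambda'|\ge\eps^\alpha(|k|+\lambda+\lambda')^{-\tau_0}$$
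for all $k\in\Z^n\setminus0$, $l\in\Z$ and $\lambda,\lambda'\in\{0\}\cup\operatorname{spec}\Lambda|_{\E^\perp}$.

\smallskip
Let $\Ro$ act as $e^{-i\theta_l}$ on $\E_l$ and as the identity on $\E^\perp$. For $z\in\E$ put
$$\bar f(z;\nu)=\int f(\Ro z;\nu)\,d\theta-\frac12\sum_l\nu_l\|z_l\|^2 .$$

\noindent{\bf Hypothesis A3 -- Averaged system.} The function $\bar f(\cdot;\nu)$ has a critical point $z^*(\nu)$ with all $\|z_l^*\|\ge C^{-1}$. Its Hessian there is uniformly definite, of either sign, on the (possibly trivial) space
$$\E'(\nu)=\{h\in\E:\ \langle h_l,z^*_l\rangle=0\text{ for all }l\}.$$

\subsection{The abstract KAM theorem.}
Let $\E'$ be the space $\E'(\nu)$ at the centre of $\D$, and let $\Hc_\perp=\E'\oplus\E^\perp$.

\begin{definition}\label{stable}
A torus is \emph{linearly stable of order $s$} if a change of variables $h=\mathcal W(\theta+t\om)(\phi,y,\zeta)$ transforms the linearized equation into
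$$\dot y=0,\qquad\dot\phi=\mathsf Ty,\qquad i\dot\zeta=\Omega_\infty\zeta .$$
Here $\mathsf T$ is a constant $n\times n$ matrix and $\Omega_\infty$ is a constant Hermitian operator with pure point spectrum. For $0\le r\le s$ we require that $\mathcal W(\theta):\R^{2n}\times(\Hc_\perp\cap H^r)\to H^r$ be an isomorphism, uniformly in $\theta$, and that $e^{-it\Omega_\infty}$ be bounded on $H^r$, uniformly in $t$.
\end{definition}

In particular the linearized flow is bounded on the subspace $y=0$, of codimension $n$.

\begin{theorem}\label{main}
Let $s\geq1$. Assume A1--A3, with $\alpha$ small enough in terms of $n,d,a,s,\tau_0$. For $\eps$ small there are a Borel set $\D'\subset\D$ with $\meas(\D\setminus\D')\le C\eps$, and maps defined on $\D$,
$$z=\Ro z^*+O(\eps^{1-\alpha})\ \text{ in }C^\infty(\T^n\times M),\qquad\nu'=\nu+O(\eps^{1-\alpha}),$$
such that, for $\nu\in\D'$, $F(z,\nu';\nu)=0$ and the torus $z$ is linearly stable of order $s$. If $F(\Ro z^*,\nu;\nu)$ vanishes identically, then $z=\Ro z^*$ and $\nu'=\nu$.
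\end{theorem}

\section{Applications.}\label{s3}

\subsection{The Klein Gordon equation on a Zoll manifold.}
\begin{proof}[Proof of Theorem \ref{thmKG}]
Let $\E_l=\C\Psi_l$, $\Lambda_\rho=(\Lambda^2+M_\rho)^{1/2}$ and $z=\Lambda_\rho^{1/2}u+i\Lambda_\rho^{-1/2}u_t$. Then \eqref{KG} has Hamiltonian $\frac12(\Lambda_\rho z,z)+\eps P(\Lambda_\rho^{-1/2}\Re z)$.

The map $\rho\mapsto\om(\rho)$ is a diffeomorphism onto a box. With $\tau_0=n+2d+1$, the points of this box violating A2 have measure at most $C\eps^\alpha$. Cover the box by a grid of cubes of side $\eps$, and discard those containing no point of the box which satisfies A2. In each remaining cube choose such a point $\om^0$ and write $\om(\rho)=\om^0+\eps r$. Then
$$f=P(\Lambda_\rho^{-1/2}\Re z)+\frac12\sum_l r_l\|z_l\|^2$$
satisfies A1 with $a=\max(\varkappa-1,0)$.

Let $\bar P(I;\rho)$ be the average of $P(u_1)$. The relation $\nu=r+\p_I\bar P(I;\rho)$ defines $r$ as a smooth function of $\nu$, because $\p_r\rho=O(\eps)$. With this choice $z^*=\sum\sqrt{2I_l}\Psi_l$ is critical for $\bar f$, and $\E'=0$, so A3 holds. Apply Theorem \ref{main} on a large fixed cube $\D$, with $\alpha<1/12$. Since $\nu\mapsto\nu'$ is Lipschitz close to the identity, the values $r(\nu')$, $\nu\in\D'$, cover $[-1,1]^n$ up to measure $C\eps$. It remains to sum over the cubes.

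If $\nabla P$ vanishes on the span of the $\Psi_l$, then $r=\nu$ and $F(\Ro z^*,\nu;\nu)=0$.
\end{proof}

\begin{remark}
The same proof applies to the half-wave equation $i\dot z=(\Lambda+M_\rho)z+\eps\nabla f(z)$ with any $f$ as in A1, for instance to the nonlinearity $|z|^2z$ without regularization.
\end{remark}

\subsection{The sphere without external parameters.}
Let $\E_l$ be the space of complex spherical harmonics of degree $j_l$. For unit vectors $\psi_l\in\E_l$ and $t\in\R^n$ put
$$Q(\psi,t)=\sum_{l,l'}(2-\delta_{ll'})\,t_lt_{l'}\int\sigma|\psi_l|^2|\psi_{l'}|^2dx .$$
This is a function of $\psi$ in the product of projective spaces $\prod\mathbb P(\E_l)$. Call $\sigma$ \emph{nondegenerate} if, for some $t^0\in(0,\infty)^n$, the function $Q(\cdot,t^0)$ has a nondegenerate local extremum whose critical value $V(t)$ has an invertible Hessian at $t^0$.

\begin{lemma}\label{generic}
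The nondegenerate $\sigma$ form an open dense set.
\end{lemma}
\begin{proof}
Openness is clear. For density we make finitely many arbitrarily small changes of $\sigma$, each securing an open property. We use the following fact: a product of nonzero spherical harmonics of total degree $N$ has a nonzero harmonic component of degree $N$, which we call its top component. Indeed $|x|^2$ is a prime polynomial in $d+1\ge3$ variables, and it divides no nonzero harmonic polynomial.

\emph{The first mode.} The function $e(\sigma)=\max_{\psi\in\mathbb P(\E_1)}\int\sigma|\psi|^4$ is convex, and depends only on the projection of $\sigma$ on polynomials of degree at most $4j_1$. Adding a small constant and replacing $\sigma$ by $-\sigma$ if necessary, we may assume $e(\sigma)>0$. By Alexandrov's theorem we may also assume that $e$ is twice differentiable at $\sigma$. If $\psi_1$ is a maximizer, then for small polynomials $\delta$
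$$\int(\sigma+\delta)|\psi|^4\le e(\sigma)+\int\delta|\psi_1|^4+C\|\delta\|^2 .$$
Taking $\delta=(|\psi|^4-|\psi_1|^4)/2C$ gives, for $\psi$ near $\psi_1$,
\begin{equation}\label{quad}
\int\sigma|\psi|^4\le e(\sigma)-\frac1{4C}\big\||\psi|^4-|\psi_1|^4\big\|^2.
\end{equation}
The second order term of $\int\sigma|\psi|^4$ in a unit direction $v$ with $\langle v,\psi_1\rangle=0$ is
$$B(v)=\int\sigma\big(2|\psi_1|^2|v|^2+4(\Re\bar\psi_1v)^2\big)-2e(\sigma)\le0 .$$
If $B(v)=0$, then \eqref{quad} forces $\Re\bar\psi_1v\equiv0$. Hence $\int\sigma|\psi_1|^2|v|^2=e(\sigma)$ and $B(iv)=4e(\sigma)>0$, which is impossible. So the maximum is nondegenerate.

\emph{The other modes.} For $l\ge2$ consider the form $\int\sigma|\psi_1|^2|v|^2$ on $\E_l$. If its largest eigenvalue is multiple, take two real orthonormal eigenvectors $v,v'$ for it, and add to $\sigma$ a small multiple of the top component of $\psi_1\bar\psi_1(v-v')(v+v')$. This has degree larger than $4j_1$, so it leaves $\psi_1$ unchanged, and it lowers the multiplicity. We may thus assume that the largest eigenvalue is simple, with eigenvector $\psi_l$.

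The equations $t_l^{-1}\nabla_{\psi_l}Q=0$ are polynomial in $t$. At $t^*=(1,0,\dots,0)$ they are solved by $(\psi_1,\dots,\psi_n)$, and their Jacobian is block triangular with negative definite diagonal blocks. So there is an analytic branch $\psi(t)$, and $V(t)=Q(\psi(t),t)$ is analytic near $t^*$. For $t\in(0,\infty)^n$ near $t^*$, the point $\psi(t)$ is a nondegenerate maximum: after scaling the $l$-th direction by $t_l^{-1/2}$, the Hessian tends to the direct sum of these diagonal blocks.

\emph{The twist.} Let $D_l$ be the $l$-th leading principal minor of $V''(t^*)$. It can be computed with $t_{l+1}=\dots=t_n=0$, and $D_1=2e(\sigma)\ne0$. Suppose $D_{l-1}\neq0$, and add $\delta\sigma_1$ to $\sigma$, where $\delta\in\R$ and $\sigma_1$ is the top component of $|\psi_l|^4$. For reasons of degree, this only adds $\delta t_l^2\int\sigma_1|\psi_l|^4$ to the restricted $Q$, and does not change $\psi_1,\dots,\psi_l$ at $t^*$. Since $\p_\delta V=t_l^2\int\sigma_1|\psi_l(t)|^4$, the minor $D_l$ increases by $2\delta\|\sigma_1\|^2D_{l-1}$. By induction we reach $D_n\ne0$, and any $t^0\in(0,\infty)^n$ close to $t^*$ will do.
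\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfree}]
Take $\om_l^0=\sqrt{j_l(j_l+d-1)+m}$, so that $\Lambda_0=\Lambda$. For the unknown $\eps^{-1/2}\Lambda^{\varkappa/2}u$, in complex variables, \eqref{free} satisfies A1 with
$$f=\frac14\int\sigma\,(\Lambda^{(\varkappa-1)/2}\Re z)^4dx+O(\eps^{1/2}),$$
and $f$ does not depend on $\nu$. At $z_l=\sqrt{2I_l}\psi_l$ the average of $f(\Ro z)$ is $\frac3{32}Q(\psi,t)+O(\eps^{1/2})$, where $t_l=2(\om^0_l)^{\varkappa-1}I_l$. For nondegenerate $\sigma$ it has a nondegenerate extremum $\psi(I)$, with critical value $V_\eps(I)$, and $\nu=\nabla V_\eps(I)$ can be inverted near a cube $\D$ independent of $\eps$. This gives A3.

For A2 we use the argument of \cite{Bam}. Each divisor has the form $\chi(m)=l+\sum_{r\le q}c_r\sqrt{m+n_r}$, with $q\le n+2$, distinct integers $n_r\geq0$ and $c\in\Z^q\setminus0$. Suppose $|l|,|c|,n_r\le N$, and let $m$ range over a compact interval of $(0,\infty)$. By the Vandermonde determinant, at each $m$ one of $\chi',\dots,\chi^{(q)}$ has modulus at least $C^{-1}N^{-C_n}$, while $\chi',\dots,\chi^{(q+1)}$ are at most $CN$. Cut the interval into polynomially many pieces, on each of which one derivative stays large. The usual sublevel estimate then gives $\meas\{|\chi|\le\delta\}\le CN^{C_n'}\delta^{1/(n+2)}$. By the Borel--Cantelli lemma, for $\tau_0$ large and almost every $m$, A2 holds with a positive constant in place of $\eps^\alpha$.

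Theorem \ref{main} now applies. The shift from $\nu$ to $\nu'$ does not affect $H$.
\end{proof}

\subsection{The quasi-linear case.}
\begin{proof}[Proof of Theorem \ref{thmsharp}]
\emph{The equation.} By Knieper and Weiss \cite{KW}, the round metric $g_0$ of $\Sp^2$ is a $C^\infty$ limit of metrics $g_1$ whose geodesic flow has a horseshoe. Such a flow has a hyperbolic periodic orbit $\mathcal O$, of period $L$, with a transverse homoclinic orbit $\gamma(t)$. The geodesic underlying $\gamma$ is not closed, tends to the closed geodesic at both ends, and crosses it and itself only transversally. After a shift of time, the base point of $\gamma(0)$ is therefore off the closed geodesic and is visited once. Choose $\varphi\ge0$, positive at this point and zero near the closed geodesic, such that $\varphi(\gamma(t))=0$ when $|t|\sqrt{m+2}\ge\pi/12$.

If $d>2$, extend $g_1-g_0$ and $\varphi$ to $\Sp^d$ by a fixed cutoff, invariantly under the reflection with fixed set $\Sp^2$. Then $T^*\Sp^2$ is invariant under the flows below. With stars denoting dual metrics, put
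$$\eps h_\eps(x,y)=(1+\delta y\varphi(x))g_1^*-g_0^*,$$
where $\delta>0$ will be small. As $g_1\to g_0$, and $\delta\to0$ fast enough, the right side tends to zero in $C^\infty$. So we may choose $\eps\to0$ with $h_\eps$ bounded.

Write $u_1=u_0\cos\om t$, with $u_0>0$ and $\om=\sqrt{m+\rho}$. The linearized equation is $v_{tt}+B(t)^2v=0$, where $B(t)$ is positive, self-adjoint and has principal symbol
$$b(t,x,\xi)=(1+\delta u_0\varphi(x)\cos\om t)^{1/2}|\xi|_{g_1}.$$
We exclude the finitely many $\rho$ for which $\om L\in\pi\Z$.

\emph{A ray of unbounded energy.} The Hamiltonian flow of $b$ induces a nonautonomous flow on the cosphere bundle of $\Sp^2$. Its vector field is $O(\delta)$ close to the geodesic one, and equal to it on a neighbourhood $\mathcal N$ of $\mathcal O$. Along trajectories $b$ is constant in $\mathcal N$, and
\begin{equation}\label{gain}
\frac d{dt}\log b=-\frac12\delta u_0\om\,\varphi(x)\sin\om t+O(\delta^2).
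\end{equation}
Choose $T$ so that $\gamma(-T)$ and $\gamma(T)$ lie on the local unstable and stable manifolds of $\mathcal O$ in $\mathcal N$. Let $\mathcal J$ be a short compact arc around $\gamma(-T)$ in its strong unstable leaf. If $\mathcal J$ and $\delta$ are small, every arc in a small $C^1$ neighbourhood $\mathcal U$ of $\mathcal J$ has two properties, when transported from a time $t_*-T$ to $t_*+T$:
\begin{itemize}
\item[(i)] its image crosses $W^s_{\rm loc}(\mathcal O)$ transversally;
\item[(ii)] if $\om t_*\in[-5\pi/6,-\pi/6]$ modulo $2\pi$, then $\log b$ increases by at least $\delta/C$ along each of its trajectories.
\end{itemize}
The first follows from the transversality of $\gamma$, and the second from \eqref{gain}.

We now use the inclination lemma \cite{CW,Sab}: under the time $L$ map, an arc crossing $W^s_{\rm loc}(\mathcal O)$ transversally on the strong stable leaf of $o\in\mathcal O$ has subarcs whose iterates stay in $\mathcal N$ and converge in $C^1$ to the local strong unstable leaf of $o$. Hence there is $t_1$ such that, for every large integer $l$, a subarc of the image in (i) is carried within $\mathcal N$ to an arc of $\mathcal U$ at time $t_1+lL$. As $\om L\notin\pi\Z$, the phases $l\om L$ visit each closed arc of length $2\pi/3$ infinitely often. So we can choose $l$ for which (ii) applies to the next passage. Repeating this produces nested compact subarcs of $\mathcal J$. A common point gives a trajectory along which $b\to\infty$.

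\emph{Unbounded waves.} Put $\psi=B^{1/2}v+iB^{-1/2}v_t$. Then $(B\psi,\psi)$ is uniformly equivalent to the squared norm of $(v,v_t)$ in $H^1\times L^2$. Modulo operators of order $-1$ applied to $\psi$, we have $\dot\psi=-iB\psi+B_0\bar\psi$ with $B_0=\p_t(B^{1/2})B^{-1/2}$, and $\psi'=\psi-(2iB)^{-1}B_0\bar\psi$ satisfies $\dot\psi'=-iB\psi'$. By Duhamel's formula, the propagator on $H^{1/2}$ differs by a compact operator from the propagator $U(t)$ of $-iB(t)$.

By Egorov's theorem, $U(t)^*B(t)U(t)$ is pseudodifferential, and its principal symbol is $b(t,\cdot)$ composed with the Hamiltonian flow. Test it on normalized wave packets on the initial ray of our trajectory, with frequency tending to infinity. They converge weakly to zero, so their distance to a given closed subspace of finite codimension tends to zero. Their energy ratio tends to the ratio of the values of $b$ at times $t$ and $0$. The propagator restricted to the subspace is therefore unbounded in $t$, and the uniform boundedness principle concludes.
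\end{proof}

\section{Poisson brackets and Hamiltonian flows.}\label{s4}

The rest of the paper proves Theorem \ref{main}. We set
\begin{equation}\label{const}
\beta=\frac1{4\tau_0+4},\qquad J=\lceil\eps^{-\beta}\rceil,\qquad\vartheta=\frac{\beta(1-a)}2,\qquad\tau=n+2d+\frac2\beta,
\end{equation}
and assume $\alpha\le\vartheta$. Let $\D_0$ be the set of $\nu\in\D$ such that
\begin{equation}\label{dio}
|\om\cdot k+l|\ge\tfrac12\eps^\alpha|k|^{-\tau},\qquad k\in\Z^n\setminus0,\ l\in\Z .
\end{equation}
For $|k|\le J$ this follows from A2. Hence $\meas(\D\setminus\D_0)\le C\eps^{-1}\sum_{|k|>J}|k|^{-\tau}\le C\eps$.

In this section and the next, operators act on $\Hc_\perp=\oplus_jE_j$, where $E_j$ is the subspace of level $j$. Thus $E_1=\E'$. We let $\Lambda_\perp$ equal $0$ on $\E$ and $\Lambda$ on $\E^\perp$.

\subsection{Two classes of operators.}
Write $R(\theta)=\sum_ke^{ik\cdot\theta}\hat R(k)$. Given an orthogonal decomposition $\Hc_\perp=\oplus E_\Cc$ with weights $w_\Cc\ge1$, define, using Hilbert--Schmidt norms of blocks as in \cite{G},
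$$|R|_p=\sum_{k,\Cc,\Cc',\pm}(|k|+w_\Cc+w_{\Cc'})^p\,\big\|\hat R^\pm(k)_\Cc^{\Cc'}\big\|_{HS}.$$
We call $|k|+w_\Cc+w_{\Cc'}$ the weight of the block. For now the decomposition is $\oplus E_j$, with $w_j=j$. The weight of a product of blocks is at most the sum of the weights, so
\begin{equation}\label{tame}
|RS|_p\le C_p(|R|_p|S|_0+|R|_0|S|_p),\qquad|e^{iS}-1|_p\le C_p|S|_p\quad\text{if }|S|_0\le1 .
\end{equation}
The same holds for the Lipschitz norms.

The second class contains the flows of unbounded operators. A family $T(\theta;\nu)$ is bounded in $\Q^r$ if, for each product $\mathsf D$ of $p\geq0$ derivations among the $\p_{\theta_l}$ and $[K,\cdot]$, and each real $s'$, the operators $\mathsf DT:H^{s'}\to H^{s'-r-pa}$ are uniformly bounded, and their difference quotients in $\nu$ are uniformly bounded with the loss of one more derivative. Clearly $\Psi^r\subset\Q^r$ and $\Q^r\Q^{r'}\subset\Q^{r+r'}$. The block of $T\in\Q^r$ from $E_{j'}$ to $E_j$ satisfies
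\begin{equation}\label{decay}
\|\hat T(k)_j^{j'}\|\le C_p\,(j')^{r+pa}(1+|k|+|j-j'|)^{-p}\qquad\text{for all }p,
\end{equation}
with one more factor $j'$ for the Lipschitz constant. Consequently $|T|_p^{\Lip}$ is bounded on bounded sets of $\Q^{-r}$, if $r$ is large in terms of $p$.

\subsection{Flows.}
Let $\Lc=-i\p_\om+W(\theta)$, with $W$ symmetric. For $S(\theta)$ symmetric, $\Phi_t=e^{itS}$ is symplectic: $\Phi_t^*i\Phi_t=i$. The change of variables $h=\Phi_t\zeta$ replaces $\Lc$ by $\Phi_t^*\Lc\Phi_t$, and
\begin{equation}\label{lie}
\frac d{dt}\Phi_t^*\Lc\Phi_t=\Phi_t^*\{\Lc,S\}\Phi_t,\qquad\{\Lc,S\}:=\Lc iS-Si\Lc .
\end{equation}
If $\Omega$ is Hermitian, then
\begin{equation}\label{bracket}
\{-i\p_\om+\Omega,S^\pm\}=\p_\om S^\pm+i(\Omega S^\pm\pm S^\pm\Omega).
\end{equation}
For $\Lc=\mathcal N+R$ and $D=\{\mathcal N,S\}$, Taylor's formula gives
\begin{equation}\label{step}
\Phi_1^*\Lc\Phi_1=\mathcal N+D+R+\int_0^1\Phi_t^*\{(1-t)D+R,S\}\Phi_t\,dt .
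\end{equation}

\begin{lemma}\label{flow}
Let $S$ be symmetric and bounded in $\Psi^0$, or Hermitian and bounded in $\Psi^a$. Then $e^{itS}$ is bounded in $\Q^0$ for $|t|\le1$.
\end{lemma}
\begin{proof}
Boundedness on each $H^{r}$ is clear in the first case. In the second it is the energy estimate, since $[K^r,S]K^{-r}$ is bounded on $L^2$. For a single derivation $\mathsf D$ we have $\mathsf De^{itS}=\int_0^te^{it'S}i(\mathsf DS)e^{i(t-t')S}dt'$, with $\mathsf DS\in\Psi^a$. A similar formula holds for differences in $\nu$. We conclude by induction on the number of derivations.
\end{proof}

\subsection{Normal form.}
\begin{proposition}\label{NF}
Let $\Lc_\perp=-i\p_\om+\Lambda_\perp+W$, where $W$ is symmetric and $O(\eps^{1-\alpha})$ in $\Psi^a$. Assume that the block $\hat W(0)_1^1$ equals $\eps\mathsf h+O(\eps^{3/2})$, with $\mathsf h=O(1)$ uniformly definite. Given $p$, if $\alpha$ is small in terms of $n,d,a,\tau_0,p$, there is on $\D_0$ a symplectic $\Phi(\theta)$ such that
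$$\Phi^*\Lc_\perp\Phi=-i\p_\om+\Lambda_\perp+Z+R,\qquad|R|_p^{\Lip}\le\eps^p .$$
The operator $Z$ is Hermitian, independent of $\theta$ and commutes with $K$. It satisfies $\|Z|_{E_j}\|^{\Lip}\le C\eps^{1-\vartheta}j^a$, and $\eps^{-1}Z|_{E_1}$ is uniformly definite. The maps $\Phi^{\pm1}$ are products of a fixed number of factors $T$, each bounded in $\Q^0$ or satisfying $|T-1|_p\le C$.
\end{proposition}
\begin{proof}
Fix $r_0$ large. In the first two steps each bracket with the generator lowers the order by at least $1-a$. We expand \eqref{lie} to a finite order, so that, by Lemma \ref{flow}, the integral remainder lies in $\Q^{-r_0}$. Such remainders stay in $\Q^{-r_0}$ under later conjugations, and we set them aside.

\emph{Step 1: the antilinear part.} Suppose $W^+\in\Psi^r$ with $r\le a$. The operator $S=\frac i4(K^{-1}W^++W^+K^{-1})$ is symmetric, antilinear and of order $r-1$. By \eqref{bracket}, $\{K,S\}=-W^+$ modulo $\Psi^{r-1}$. The terms $\p_\om S$, $\{\Lambda_\perp-K+W,S\}$ and the higher brackets have order at most $r-(1-a)$. After finitely many such conjugations the antilinear part has order $-r_0$ and joins the remainder. All terms remain $O(\eps^{1-\alpha})$.

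\emph{Step 2: averaging.} Apart from the remainder, the operator is now $-i\p_\om+\Lambda_\perp+Z+B$. Here $Z\in\Psi^a$ is Hermitian, constant and commutes with $K$ (initially $Z=0$), and $B\in\Psi^r$ is Hermitian, $r\le a$. By Egorov's theorem,
$$e^{itK}B(\theta)e^{-itK}=\sum_{k,l}B_{k,l}e^{i(k\cdot\theta+lt)}$$
is smooth on $\T^{n+1}$ with values in $\Psi^r$, continuously in $B$. By \eqref{dio},
$$S=\sum_{(k,l)\ne0}\frac{iB_{k,l}}{\om\cdot k+l}e^{ik\cdot\theta}$$
is a Hermitian element of $\Psi^r$, whose size exceeds that of $B$ by a factor $O(\eps^{-2\alpha})$. It solves $\p_\om S+i[K,S]=B_{0,0}-B$. All other new terms are commutators of scalar operators, starting with $i[\Lambda_\perp-K+Z+B,S]$, and have order at most $r-(1-a)$. We add $B_{0,0}$ to $Z$ and repeat. If $\alpha$ is small in terms of $r_0,a,\vartheta$, we end with $Z=O(\eps^{1-\vartheta})$ in $\Psi^a$ and a remainder $R=O(\eps^{1-\vartheta})$ in $\Q^{-r_0}$. All the generators are $O(\eps^{1-\vartheta})$. Thus $|R|^{\Lip}_{p'}\le C\eps^{1-\vartheta}$, with $p'$ as large as we wish.

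\emph{Step 3: the size of the remainder.} Let $[R]$ consist of the blocks $\hat R^-(0)_j^j$ and $\hat R^+(0)_1^1$. For every other block, A2 or the separation of the levels bounds the divisors $\om^0\cdot k+\lambda\pm\lambda'$ from below. So the equation
$$\{-i\p_{\om^0}+\Lambda_\perp,S\}=[R]-R$$
has a unique solution with $[S]=0$. It is symmetric, and $|S|^{\Lip}_{p'-\tau_0}\le C\eps^{-\alpha}|R|^{\Lip}_{p'}$. Apply \eqref{step}, in which $D=[R]-R+\eps\nu\cdot\p_\theta S+\{Z,S\}$, and add $[R]$ to $Z$. By \eqref{tame}, the new remainder has Lipschitz norm of index $p'-\tau_0-1$ at most $C\eps^{1-\vartheta-\alpha}|R|^{\Lip}_{p'}\le\eps^{1/2}|R|^{\Lip}_{p'}$. We perform this step $2p$ times.

\emph{Step 4: the first level.} Now $Z$ is Hermitian except possibly on $E_1$. For any $S$, the block on $E_1$ of $\{-i\p_\om+\Lambda_\perp,S\}$ has zero average. Hence each conjugation above changed the average of that block of the whole operator only by quadratic terms, which are $O(\eps^{3/2})$. Therefore $\mathsf h'=\eps^{-1}Z|_{E_1}=\mathsf h+O(\eps^{1/2})$ is definite, say positive. The map $\mathsf g=\mathsf h'(-(i\mathsf h')^2)^{-1/2}$ is symmetric, positive and symplectic, and $i\mathsf g$ commutes with $i\mathsf h'$. The symplectic map $\mathsf g^{-1/2}=O(1)$ conjugates $i\mathsf g$ to $i$, so it makes $\mathsf h'$ Hermitian. We apply it on $E_1$.
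\end{proof}

\section{Homological equation.}\label{s5}

We continue with $\Omega=\Lambda_\perp+Z$ and $R$ from Proposition \ref{NF}. \emph{In Sections \ref{sclus} and \ref{sred} all levels $j\le J$ are merged into a single level $J$.} For the merged decomposition $|R|^{\Lip}_p\le1$.

\subsection{Resonant clusters.}\label{sclus}
Let $\mu_b(\nu)$ be the eigenvalues of $\Omega$, ordered within each level, and let $j_b\ge J$ be the level of $b$. Fix a constant $\eta>0$ with $16\eta\max(1,|\om|)\le1/8$. For $\eps$ small,
\begin{gather}
-1\le\mu_b\le\tfrac98j_b,\qquad\mu_b\ge\tfrac78j_b\ \text{ if }j_b>J,\label{size}\\
\Omega|_{E_j}\text{ has Lipschitz constant at most }\eps\eta j/4,\label{lip}\\
|\om\cdot k+\mu_b+\mu_{b'}|\ge J^{-\tau}\quad\text{if }j_b=j_{b'}=J,\ |k|\le J.\label{sum}
\end{gather}
Indeed \eqref{lip} holds because $\eps^{-\vartheta}J^{a-1}\to0$. In \eqref{sum} the unperturbed divisor is at least $C^{-1}\eps^\alpha J^{-\tau_0}\gg\eps^{1-\vartheta}J$, unless $k=0$ and both eigenvectors lie in $\E'$. In that case definiteness gives the lower bound $\eps/C$.

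From \eqref{size} we get, with $j=\max(j_b,j_{b'})$,
\begin{equation}\label{comp}
|k|\le16\eta j,\quad|\om\cdot k+\mu_b-\mu_{b'}|\le j/8\quad\Longrightarrow\quad\min(j_b,j_{b'})\ge j/2 .
\end{equation}
Let $\D_1$ be the set of $\nu\in\D_0$ such that
\begin{equation}\label{mel}
|\om\cdot k+\mu_b-\mu_{b'}|\ge|k|^{-\tau}\qquad\text{whenever }|k|>\eta\max(j_b,j_{b'}).
\end{equation}
By \eqref{lip} these divisors have slope at least $\eps|k|/2$ in the direction of $k$. So
$$\meas(\D_0\setminus\D_1)\le C\eps^{-1}\sum_{|k|>\eta J}|k|^{2d-\tau}\le C\eps .$$

We record the other resonances in a graph, defined so as to be locally constant in $\nu$. Put $\gamma_j=j^{-\tau-d-2}$, and let $\ell_j$ be the largest power of $2$ not exceeding $\gamma_j/j$. In each half-open dyadic cube of side $\ell_j$ meeting $\D_1$, fix a point of $\D_1$. Let $\nu^j$ be the point fixed in the cube containing $\nu$. A \emph{site} is a pair $(k,b)$, and its energy is $\om\cdot k+\mu_b$. We join $(k,b)$ and $(k',b')$ if, with $j=\max(j_b,j_{b'})$, we have $|k-k'|\le\eta j$ and the two energies, evaluated at $\nu^j$, differ by at most $2\gamma_j$.

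By \eqref{lip}, the energies at $\nu$ of joined sites differ by at most $3\gamma_j$. Those of distinct sites with $|k-k'|\le\eta j$ which are not joined differ by at least $\gamma_j$.

\begin{lemma}\label{cluster}
Let $\nu\in\D_1$, and let $(0,b_0)$ have minimal level $w$ in its connected component. Then each site $(k,b)$ of the component satisfies $j_b\le2w$ and $|k|\le\eta j_b$, and no index $b$ occurs twice in it.
\end{lemma}
\begin{proof}
Let $p_*\le Cw^d$ be the number of indices of level at most $2w$. For sites at graph distance at most $p_*$ from $(0,b_0)$, the energy differs from $\mu_{b_0}$ by at most $3p_*\gamma_w<w^{-\tau-1}/4$. We prove the two bounds for these sites by induction on the distance.

Let $(k',b')$ be joined to a site satisfying the bounds. By \eqref{comp}, $j_{b'}\le4w$, hence $|k'|\le6\eta w\le w$. Comparing with $(0,b_0)$, condition \eqref{mel} forces $|k'|\le\eta j_{b'}$. Then \eqref{comp} gives $j_{b'}\le2w$.

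If $(k,b)$ and $(k',b)$ are two of these sites, then $|k-k'|\le w$ and $|\om\cdot(k-k')|<w^{-\tau-1}/2$. As $\eps^\alpha\ge1/J$, \eqref{dio} gives $k=k'$. So the ball of radius $p_*$ contains at most $p_*$ sites, and must be the whole component.
\end{proof}

The graph is invariant under translations in $k$. Its components therefore project onto a partition of the indices into finite \emph{clusters} $\Cc$. Let $w_\Cc$ be the minimal level in $\Cc$, and let $\{(k_b,b):b\in\Cc\}$ be the component in which the first index of minimal level has $k_b=0$. Then
\begin{equation}\label{kb}
w_\Cc\le j_b\le2w_\Cc,\qquad|k_b|\le\eta j_b .
\end{equation}
The clusters with $w_\Cc\le N$, and their $k_b$, are determined by the edges between levels at most $4N$. Thus they are constant on each cube of side $\ell_{4N}$.

Split the eigenvalues of level $j$ into \emph{groups} by cutting at the gaps which exceed $2\gamma_j$ at $\nu^j$. Different groups remain $\gamma_j$ apart at $\nu$. Let $\pi_{\mathfrak g}(\nu)$ be the spectral projector of $\Omega|_{E_j}$ for the group $\mathfrak g$. A group lies in one cluster, and $k_b=k_{\mathfrak g}$ is constant on it. Let $E_\Cc$ be the sum of the ranges of the $\pi_{\mathfrak g}$ with $\mathfrak g\subset\Cc$. With the unitary map $\Gamma(\theta)=\sum e^{ik_{\mathfrak g}\cdot\theta}\pi_{\mathfrak g}$ we obtain
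$$\Gamma^*(-i\p_\om+\Omega+R)\Gamma=-i\p_\om+\Omega_0+R_0,\qquad\Omega_0=\Omega+\sum(\om\cdot k_{\mathfrak g})\pi_{\mathfrak g}.$$
The norms $|\cdot|_p$ of $R_0$ and its iterates refer to the decomposition $\oplus E_\Cc$.

The projectors may vary quickly with $\nu$. The next lemma shows that this does not affect the eigenvalues.

\begin{lemma}\label{twopoint}
Given $p_0$, let $p$ be large enough. Then $|R_0|_{p_0}\le1$. Let moreover $\nu,\tilde\nu\in\D_1$ lie in one cube of side $\ell_{4N}$, and compress all operators to the clusters with $w_\Cc\le N$. There is a unitary identification of each $E_\Cc(\tilde\nu)$ with $E_\Cc(\nu)$, independent of $\theta$, after which, on the set $\{\nu,\tilde\nu\}$, we have $|R_0|_{p_0}^{\Lip}\le1$ and $\Omega_0|_{E_\Cc}$ has Lipschitz constant at most $\frac52\eps\eta w_\Cc$.
\end{lemma}
\begin{proof}
Conjugation by $\Gamma$ cuts a block $\hat R(k)_j^{j'}$ into at most $C(jj')^d$ pieces and at most doubles its weight. All weights are at least $J$, which absorbs constants. This gives the first claim.

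On $E_j$, $j\le2N$, put $\Omega^t=(1-t)\Omega(\nu)+t\Omega(\tilde\nu)$. The groups stay $\gamma_j$ apart for $0\le t\le1$. Kato's parallel transport, defined by $\dot U=\mathcal KU$, $U(0)=1$ and $\mathcal K=\sum\dot\pi_{\mathfrak g}\pi_{\mathfrak g}$, is unitary and intertwines the projectors. Therefore
$$\frac d{dt}U^*\Omega^tU=U^*\big(\dot\Omega^t+[\Omega^t,\mathcal K]\big)U$$
is block diagonal with respect to the groups. Since $\mathcal K$ is off-diagonal, the expression in parentheses is the diagonal part of $\dot\Omega^t$, and $\|\mathcal K\|_{HS}\le\gamma_j^{-1}\|\dot\Omega^t\|_{HS}$. At $t=1$ we get
$$\|U^*\Omega(\tilde\nu)U-\Omega(\nu)\|\le\tfrac14\eps\eta j|\nu-\tilde\nu|,\qquad\|U-1\|\le j^{\tau+2d+3}|\nu-\tilde\nu|,$$
and $U^*\Gamma(\tilde\nu)U=\Gamma(\nu)$. The first bound and \eqref{kb} give the claim on $\Omega_0$. The second costs only a fixed power of the weight in the estimate of $R_0$.
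\end{proof}

\subsection{Reducibility.}\label{sred}
Put $\tau_1=2\tau+d+4$. An integer $s_1$ will be fixed in \eqref{s1}, and we take $p_0=s_1+2\tau_1+2$.

\begin{proposition}\label{red}
There is a Borel set $\D'\subset\D_1$, with $\meas(\D\setminus\D')\le C\eps$, on which a symplectic $\Phi_\infty$ with $|\Phi_\infty^{\pm1}-1|_{s_1}\le1$ transforms $-i\p_\om+\Omega_0+R_0$ into $-i\p_\om+\Omega_\infty$. The operator $\Omega_\infty$ is Hermitian, constant and preserves each $E_\Cc$. Its eigenvalues $\mu$ on $E_\Cc$ satisfy
\begin{equation}\label{first}
|\om\cdot k+\mu|\ge C^{-1}(|k|+w_\Cc)^{-\tau_1},\qquad k\in\Z^n .
\end{equation}
\end{proposition}
\begin{proof}
\emph{The iteration.} Let $N_q=2^qJ$. Given $-i\p_\om+\Omega_q+R_q$, let $R_q^T$ be the sum of the blocks of $R_q$ of weight at most $N_q$. Let $[R_q^T]$ be the sum of those among them which are complex-linear with $k=0$ and $\Cc=\Cc'$. For all the other quadruples $(k,\Cc,\Cc',\pm)$ of weight at most $N_q$ we require
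\begin{equation}\label{melq}
|\om\cdot k+\mu\pm\mu'|\ge N_q^{-\tau_1},\qquad\mu\in\operatorname{spec}\Omega_q|_{E_\Cc},\quad\mu'\in\operatorname{spec}\Omega_q|_{E_{\Cc'}}.
\end{equation}
By \eqref{bracket}, the homological equation
$$\{-i\p_\om+\Omega_q,S_q\}=[R_q^T]-R_q^T$$
is then solved on these blocks, entry by entry in eigenbases, and $S_q$ is symmetric by uniqueness. Put $\Omega_{q+1}=\Omega_q+[R_q^T]$ and define $R_{q+1}$ by \eqref{step}. We have $|S_q|_r\le CN_q^{2\tau_1+1}|R_q|_r$ for all $r$; the exponent is chosen to allow for Lipschitz norms later. By \eqref{tame}, $x_q=|R_q|_0$ and $y_q=|R_q|_{p_0}$ satisfy
$$x_{q+1}\le N_q^{-p_0}y_q+CN_q^{2\tau_1+1}x_q^2,\qquad y_{q+1}\le y_q(1+CN_q^{2\tau_1+1}x_q).$$
Initially $y_0\le1$ and $x_0\le J^{-p_0}$. For $J$ large, induction gives $y_q\le2$ and $x_q\le4N_{q-1}^{-p_0}$. Hence $\sum|S_q|_{s_1}\le C/J$, and the products of the $e^{iS_q}$ converge. A cluster is affected only when $N_q\ge w_\Cc$, so
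\begin{equation}\label{shift}
\|(\Omega_q-\Omega_0)|_{E_\Cc}\|\le Cw_\Cc^{-p_0}.
\end{equation}
To get \eqref{first}, apply \eqref{melq} to $(2k,\Cc,\Cc,+)$ with $\mu=\mu'$ at the first possible $q$, and use $\|\Omega_\infty-\Omega_q\|\le CN_q^{-p_0}$.

It remains to estimate the set where \eqref{melq} fails for the first time at step $q$. Let $w$ and $w'$ be the larger and the smaller of $w_\Cc,w_{\Cc'}$.

\emph{The case $|k|\le12\eta w$.} We show that nothing is excluded. The divisors for $\Omega_0$ are $\om\cdot k'+\mu_b\pm\mu_{b'}$, where $k'=k+k_b\pm k_{b'}$. With $j=\max(j_b,j_{b'})$ we have $|k'|\le16\eta j\le j$.

For the sign $+$, the modulus is at least $J^{-\tau}$ if $j=J$, by \eqref{sum}, and at least $j/8$ otherwise, by \eqref{size}. For the sign $-$, we have $(k,\Cc)\ne(0,\Cc')$, so the sites $(k+k_b,b)$ and $(k_{b'},b')$ lie in different components. They are not joined, and together with \eqref{mel} this gives the lower bound $\gamma_j$. By \eqref{comp} the bound improves to $j/8$ unless $j\le4w'$.

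In all cases the modulus is at least $\gamma_{4w'}$. By \eqref{shift} it remains above $\gamma_{4w'}/2\ge N_q^{-\tau_1}$ for $\Omega_q$.

\emph{The case $|k|>12\eta w$.} Let $\nu,\tilde\nu$ have survived the earlier steps and lie in one cube of side $\ell_{4N_q}$. The generators $S_0,\dots,S_{q-1}$ involve only clusters of weight at most $N_q$. So these steps commute with the compression to such clusters, and with the identification of Lemma \ref{twopoint}. We may therefore repeat the estimates above with Lipschitz norms on $\{\nu,\tilde\nu\}$. Indeed the operator inverted on a block at step $q'$ has Lipschitz constant at most $CN_{q'}$, so its inverse has Lipschitz constant at most $CN_{q'}^{2\tau_1+1}$. Thus \eqref{shift} also bounds the Lipschitz constant. Since $J^{-p_0}\le\eps^2$, the ordered eigenvalues of $\Omega_q|_{E_\Cc}$ are $3\eps\eta w_\Cc$-Lipschitz on the surviving part of the cube.

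Each divisor then has slope at least $\eps|k|/2$ in the direction of $k$. It excludes a proportion at most $C\eps^{-1}N_q^{-\tau_1}\ell_{4N_q}^{-1}$ of each cube. There are at most $CN_q^{n+2d}\le C\eps^2N_q^{\tau}$ divisors, so step $q$ excludes a measure at most $C\eps/N_q$. Summing over $q$ finishes the proof.
\end{proof}

\subsection{Summing up.}
\begin{definition}
An operator $\mathcal B$ on functions of $(\theta,x)$ has \emph{loss} $\varrho\in[0,s_1)$ if, for some $C$ independent of $\eps,\nu$ and all $N\ge1/\eps$,
$$\|\mathcal B\Pi_N\|\le CN^\varrho,\qquad\|(1-\Pi_{CN})\mathcal B\Pi_N\|\le CN^{\varrho-s_1},$$
the norms being those of operators on $X^0$. We use the same term for functions of $\theta$ with values in a finite dimensional space.
\end{definition}

As $\Pi_N=\Pi_{N'}\Pi_N$ for $N'\ge N$, the second bound holds with $N'$ in place of $N$ in the left projector and on the right side. Summing over dyadic $N'$ shows that losses add under composition, as long as their sum is below $s_1$. It also shows that $\mathcal B$ maps smooth functions into $X^r$ for $r<s_1-\varrho$.

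Bounded families in $\Q^0$ have loss $0$, by \eqref{decay} and because $a<1$. So do operators with $|T-1|_{s_1}\le C$, and so does $\Gamma$, by \eqref{kb}. For symplectic maps $\Phi^*=-i\Phi^{-1}i$. Propositions \ref{NF} and \ref{red} therefore give the following.

\begin{proposition}\label{sumup}
Let $\Lc_\perp$ be as in Proposition \ref{NF}, with $\alpha$ small in terms of $n,d,a,\tau_0,s_1$. For $\nu\in\D'$ the operator $\Lc_\perp$ has an inverse with loss $\tau_1$. The equation $\Lc_\perp\zeta=0$ along the lines $\theta+t\om$ is conjugate to $i\dot\zeta=\Omega_\infty\zeta$. The conjugacy, its inverse and $e^{-it\Omega_\infty}$ are bounded on $H^r$ for $0\le r\le s_1-1$, uniformly in $\theta$ and $t$.
\end{proposition}

For the last assertion, note that $e^{-it\Omega_\infty}$ preserves the norm of the component in each $E_\Cc$, and use \eqref{kb}.

\section{Proof of the KAM theorem.}\label{s6}

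We fix
\begin{equation}\label{s1}
s_0=n+d+2,\qquad\varrho=2(\tau_1+2\tau+3),\qquad s_1=\lceil s\rceil+n+\varrho+5 .
\end{equation}
This determines $p_0$, $p$ and the smallness of $\alpha$. We shall use two elementary identities. For every smooth $z$, and every $\Lc=-i\p_\om+W$ with $W$ symmetric,
\begin{equation}\label{id}
\int\big(F(z,\nu';\nu),\p_{\theta_l}z\big)d\theta=0,\qquad(h',\Lc h)-(\Lc h',h)=\p_\om(h',-ih).
\end{equation}

\subsection{Approximate tori.}
\begin{lemma}\label{lind}
There are $z_0=\Ro z^*+O(\eps^{1-\alpha})$ and $\nu_0=\nu+O(\eps^{1-\alpha})$ such that $F(z_0,\nu_0;\nu)=O(\eps^\infty)$. These estimates hold with all derivatives in $(\theta,x,\nu)$, for $\nu$ near $\D$.
\end{lemma}
\begin{proof}
Write $F=\Lc_0z+\eps F_1$, with $\Lc_0=-i\p_{\om^0}+\Lambda_0$. By A2 the kernel of $\Lc_0$ is $\Ro\E$. Let $\pi$ be the orthogonal projector on it. On the complement, $\eps^\alpha\Lc_0^{-1}$ is uniformly continuous from $C^\infty$ to $C^\infty$. We look for $z=\Ro(z^*(\nu')+v)+w$, with $v\in\E'(\nu)$ and $\pi w=0$.

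For given $w$, consider the equation for $(v,\nu',c)\in\E'(\nu)\times\R^{2n}$,
$$\Ro^{-1}\pi F_1+i\sum_lc_lz_l^*(\nu)=0 .$$
When $w=0$ its first term is $\nabla\bar f(z^*(\nu')+v;\nu')+\sum(\nu'_l-\nu_l)(z_l^*(\nu')+v_l)$. So $(0,\nu,0)$ is a solution, with differential
$$(\hat v,\hat\nu,\hat c)\mapsto\nabla^2\bar f\,\hat v+\sum_l(\hat\nu_l+i\hat c_l)z_l^* ,$$
which is invertible by A3. The implicit function theorem gives $(v,\nu',c)$ as a smooth function of $\nu$ and of $w$ small in $X^{s_0}$.

Substitute it, and iterate $w_{q+1}=-\eps\Lc_0^{-1}(1-\pi)F_1(w_q)$ from $w_0=0$. For each $q$, $w_{q+1}-w_q=O(\eps^{(1-\alpha)(q+1)})$ with all derivatives. Choose $q(\eps)\to\infty$ so slowly that $\|w_{q+1}-w_q\|_{C^q}\le\eps^{q/2}$ for $q\le q(\eps)$, and take $w=w_{q(\eps)}$. Then $F+i\eps\sum c_l\Ro z^*_l=O(\eps^\infty)$. Pairing with $\p_{\theta_l}z=-i\Ro z_l^*+O(\eps^{1-\alpha})$ and using \eqref{id} gives $c=O(\eps^\infty)$.
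\end{proof}

The unknown is now $\xi=(v,c,c')\in X^r\times\R^n\times\R^n$, and $\Pi_N$ acts as the identity on $(c,c')$. Put
$$z=z_0(\nu+c)+v,\qquad\nu'=\nu_0(\nu+c),\qquad\F(\xi)=F(z,\nu';\nu)+\eps\,c'\cdot\p_\theta z_0(\nu).$$
For small $\xi$, \eqref{id} gives $\eps|c'|\le C\|\F\|_0$. Hence $\|F\|_r\le C_r\|\F\|_r$, and it suffices to solve $\F=0$.

\subsection{The linearized equation.}
\begin{proposition}\label{inv}
Let $\xi(\nu)=O(\eps^\infty)$ in $C^\infty$ be any Lipschitz family on $\D$. There is a Borel set $\D'$, with $\meas(\D\setminus\D')\le C\eps$, on which there is an operator $\G$ with loss $\varrho$ such that, for smooth $g$,
$$\|d\F(\xi)\G g-g\|_0\le C\eps^{-1}\|\F(\xi)\|_{s_0+\tau+2}\,\|\G g\|_1 .$$
If $\nu\in\D'$ and $\F(\xi)=0$, the torus $z$ is linearly stable of order $s$.
\end{proposition}
\begin{proof}
\emph{A frame.} Let $\Lc=\p_zF$. Let $X=\p_\theta z$, a row of $n$ vectors with real Gram matrix $\Sigma=(X,X)$, and put $Y=iX\Sigma^{-1}$. Let $\pi(\theta)$ and $\pi_*$ be the orthogonal projectors on the complex spans of the $X_l$ and of the $z_l^*$. Their difference is $O(\eps^{1-\alpha})$ in $\Psi^{-\infty}$. The unitary operator
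$$T_1=\big(\pi\pi_*+(1-\pi)(1-\pi_*)\big)\big(1-(\pi-\pi_*)^2\big)^{-1/2}$$
maps $\ker\pi_*$ onto $\ker\pi$, and $T_1-1=O(\eps^{1-\alpha})$ in $\Psi^{-\infty}$. Choose a smooth family of unitary maps $U(\nu)$ which preserve each $\E_l$, equal the identity on $\E^\perp$ and send $\E'$ to $\E'(\nu)$. Then $T=T_1\Ro U$ maps $\Hc_\perp$ isometrically onto $\ker\pi$.

We claim that $\Lc_\perp=T^*\Lc T$ satisfies the assumptions of Proposition \ref{NF}. Indeed
$$\Ro^*\Lc\Ro=-i\p_\om+\Lambda_\perp+\eps\Big(\Ro^*\nabla^2f(z;\nu')\Ro-\sum\nu_l\pi_l\Big),$$
and the average of the last parenthesis, compressed to $\E$, is $\nabla^2\bar f(z^*)+O(\eps^{1-\alpha})$. Write $\Ro^*T_1\Ro=1+\mathsf t$. Conjugating by it adds $-i\p_\om\mathsf t+[\Lambda_\perp,\mathsf t]+O(\eps^{2-2\alpha})$, and the first two terms have zero average when compressed to $\E$. The claim follows from A3. Let $\D'$ be given by Proposition \ref{sumup}.

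\emph{Triangular form.} We have $\Lc X=\p_\theta F$. The matrix $\Theta=(X,-iX)$ has zero average, by integration by parts, and $\p_\om\Theta=(X,\p_\theta F)-(\p_\theta F,X)$ by \eqref{id}. By \eqref{dio}, both $\Lc X$ and $\Theta$ are bounded in $C^1$ by $\delta:=C\eps^{-1}\|\F\|_{s_0+\tau+2}$.

The map $\mathcal T(\phi,y,\zeta)=X\phi+Yy+T\zeta$ is an isomorphism from $\R^{2n}\times\Hc_\perp$ to $\Hc$, and on all Sobolev spaces. Both $\mathcal T$ and $\mathcal T^*$ have loss $0$. Put $K_1=(Y,\Lc Y)$ and $K_2=T^*\Lc Y$. We use \eqref{id}, the relations $(X,-iY)=1$ and $(Y,-iY)=\Sigma^{-1}\Theta\Sigma^{-1}$, and the Hermitian orthogonality of the range of $T$ to $X$. For $h=\mathcal T(\phi,y,\zeta)$ they give
\begin{equation}\label{tri}
(X,\Lc h)=\p_\om y,\qquad(Y,\Lc h)=-\p_\om\phi+K_1y+K_2^*\zeta,\qquad T^*\Lc h=K_2y+\Lc_\perp\zeta,
\end{equation}
up to terms containing $\Lc X$ or $\Theta$. These have $X^0$ norm at most $C\delta\|h\|_1$.

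\emph{The inverse.} By Lemma \ref{lind}, $F(z_0(\nu+c),\nu_0(\nu+c);\nu)=i\eps c\cdot\p_\theta z_0(\nu+c)+O(\eps^\infty)$. So the derivative of $\F$ at $\xi$ in the direction $(\hat c,\hat c')$ is $\eps X(i\hat c+\hat c')+O(\eps^\infty)$. Also $\Theta$ is $O(\eps^\infty)$. Up to the errors in \eqref{tri}, $\mathcal T^*d\F(\xi)$ is therefore $\M_0+\M_1$ in the variables $(\phi,y,\zeta,\hat c,\hat c')$, where
$$\M_0=\big(\p_\om y+\eps\Sigma\hat c',\ \ -\p_\om\phi+K_1y+K_2^*\zeta+\eps\hat c,\ \ K_2y+\Lc_\perp\zeta\big).$$
Here $\M_1=\mathsf m\,\mathsf p$, where $\mathsf p$ is the projection on $(\hat c,\hat c')$ and $\mathsf m:\R^{2n}\to C^\infty$ has size $O(\eps^\infty)$.

The first component of $\M_0$ determines $\hat c'$ and a $y$ of zero average. The third then gives $\zeta$, and the second gives $\hat c$ and $\phi$. Since $\p_\om^{-1}$ has loss $\tau+1$ and $\eps^{-1}$ has loss $1$, this defines a right inverse $\G_0$ with loss $\varrho/2$. Then
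$$\G_0\big(1-\mathsf m(1+\mathsf p\G_0\mathsf m)^{-1}\mathsf p\G_0\big)$$
is a right inverse of $\M_0+\M_1$ with loss $\varrho$. Composing with $\mathcal T$ on the left and $\mathcal T^*$ on the right gives $\G$.

\emph{Stability.} If $\F(\xi)=0$, then \eqref{tri} is exact. The linearized equation reads $\dot y=0$, $\dot\phi=K_1y+K_2^*\zeta$, $\Lc_\perp\zeta=-K_2y$. Let $V=\Lc_\perp^{-1}K_2$, let $\mathsf T$ be the average of $K_1-K_2^*V$, and solve $\p_\om\chi=K_1-K_2^*V-\mathsf T$. By \eqref{s1}, $V\in C^1(\T^n,H^{s+1})$ and $\chi\in C^1$. Put
$$\tilde\zeta=\zeta+Vy,\qquad\tilde\phi=\phi-(V,i\tilde\zeta)-\chi y .$$
Then $\Lc_\perp\tilde\zeta=0$ and, by \eqref{id}, $\frac d{dt}\tilde\phi=\mathsf Ty$. Proposition \ref{sumup} completes the reduction.
\end{proof}

\subsection{Choice of parameters and the iterative step.}
We use a regularized least squares form of Newton's method. It is defined without reference to Proposition \ref{inv}, which will be applied only once, to the limit.

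By A1, $\F$ is smooth and loses at most one derivative. If $\|\xi\|^{\Lip}_{s_0}\le\eps$ and $\xi=\Pi_N\xi$, Moser's composition estimates give
$$\|\F(\xi)\|^{\Lip}_r\le C'_r(1+\|\xi\|_{r+1}^{\Lip})\le C_rN^r\qquad\text{for all }r.$$
Choose an integer $r(N)\to\infty$ so slowly that, for large $N$, $C_{r(N)^2}\le N$, and that $\mathsf q(N):=N^{1/r(N)}\to\infty$. For such $\xi$,
\begin{equation}\label{tail}
\|(1-\Pi_{N\mathsf q(N)})\F(\xi)\|_0^{\Lip}\le\mathsf e(N):=N^{1-r(N)}=O(N^{-\infty}).
\end{equation}
The scales are now
$$N_0=1/\eps,\qquad N_q'=N_q\mathsf q(N_q),\qquad N_{q+1}=N_q\mathsf q(N_q)^2=N_q^{1+o(1)},\qquad\kappa_q=N_{q+1}^{-\varrho-2}.$$

Start from $\xi_0=0$ and $\D^0=\D$. Given $\xi_q=\Pi_{N_q}\xi_q$ on $\D$ and a set $\D^q$, define on $X^0$
$$L_q=d\F(\xi_q)\Pi_{N_{q+1}},\qquad B_q=L_q^*(L_qL_q^*+\kappa_q^2)^{-1},\qquad D_q=1-L_qB_q=\kappa_q^2(L_qL_q^*+\kappa_q^2)^{-1}.$$
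Then $\|D_q\|\le1$, and the Lipschitz norms of $L_q,B_q,D_q$ are at most $N_q^C$. Since $B_qg$ minimizes $\|g-L_qh\|_0^2+\kappa_q^2\|h\|_0^2$ over $h$,
\begin{equation}\label{ls}
\|D_qg\|_0\le\|g-L_qh\|_0+\kappa_q\|h\|_0\qquad\text{for every }h .
\end{equation}
Let
$$\D^{q+1}=\{\nu\in\D^q:\ \|D_q\Pi_{N_q'}\|\le N_q^{-1}\}.$$
On this set put $h_q=-B_q\F(\xi_q)$. Extend $h_q$ to $\D$, with values in the range of $\Pi_{N_{q+1}}$, keeping its supremum and its Lipschitz constant for $\|\cdot\|_0$. This is done by Kirszbraun's theorem followed by the projection on a ball; if $\D^{q+1}$ is empty take $h_q=0$. Put $\xi_{q+1}=\xi_q+h_q$.

\subsection{Iterative lemma.}
\begin{lemma}\label{iter}
For $\eps$ small the iteration is defined for all $q$. Uniformly in $\eps$ and $q$, we have $\F(\xi_q)=O(N_q^{-\infty})$ in $X^0$ on $\D^q$, and $h_q=O(N_q^{-\infty})$ in $C^\infty$ on $\D$.
\end{lemma}
\begin{proof}
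Let $e_q$ and $e'_q$ be the supremum and the Lipschitz constant of $\F(\xi_q)$ in $X^0$ on $\D^q$. Then $\|h_q\|_r^{\Lip}\le N_q^{C+2r}(e_q+e_q')$. On $\D^{q+1}$, $\F(\xi_{q+1})$ equals $D_q\F(\xi_q)$ plus a Taylor remainder. The latter has norm at most $C\|h_q\|_{s_0}^2$, and Lipschitz constant at most $C\sup\|h_q\|_{s_0}\,\|h_q\|_{s_0}^{\Lip}$. Split $\F(\xi_q)$ with $\Pi_{N_q'}$ and use \eqref{tail}. As long as $e_q,e_q'\le1$ and the iterates satisfy $\|\xi\|_{s_0}^{\Lip}\le\eps$, we find
$$e_{q+1}\le N_q^{-1}e_q+\mathsf e(N_q)+N_q^Ce_q^2,\qquad e'_{q+1}\le N_q^{-1}e'_q+\mathsf e(N_q)+N_q^Ce_q .$$
By Lemma \ref{lind}, $e_0$ and $e_0'$ are $O(N_0^{-\infty})$. Fix $r_1$ large compared with $C$ and $s_0$. Since $N_{q+1}=N_q^{1+o(1)}$, induction gives, for $\eps$ small, $e_q\le N_q^{-2r_1}$, $e_q'\le N_q^{-r_1}$ and the required bound on the iterates.

In particular $e_{q+1}\le2N_q^{-1}e_q+\mathsf e(N_q)$. For any $r$, it follows that
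$$N_{q+1}^re_{q+1}\le\tfrac12N_q^re_q+C_r$$
once $N_q$ exceeds a constant depending on $r$. So $N_q^re_q$ is bounded, uniformly in $\eps$ and $q$. The same argument then applies to $e'_q$.
\end{proof}

\subsection{Transition to the limit and proof of Theorem \ref{main}.}
By Lemma \ref{iter}, $\xi=\sum h_q$ is defined on all of $\D$, and $\xi-\xi_q=O(N_q^{-\infty})$ in $C^\infty$. In particular $\xi=O(\eps^\infty)$. Let $\D'$ and $\G$ be given by Proposition \ref{inv} for this family. We prove by induction that $\D'\subset\D^q$ for all $q$.

Let $\nu\in\D'\cap\D^q$. Then $\|\F(\xi)\|_0=O(N_q^{-\infty})$. As $\F(\xi)$ is bounded in $C^\infty$, interpolation gives the same estimate in every $X^r$. Let $g=\Pi_{N_q'}g$ with $\|g\|_0=1$, and put $h=\Pi_{N_{q+1}}\G g$. The operator $\G$ has loss $\varrho$, $s_1\ge\varrho+3$, and $N_{q+1}/N_q'$ exceeds any fixed constant when $\eps$ is small. Hence
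$$\|h\|_0\le CN_{q+1}^\varrho,\qquad\|\G g-h\|_1\le CN_q^{-2}.$$
Now
$$g-L_qh=\big(g-d\F(\xi)\G g\big)+d\F(\xi)(\G g-h)+\big(d\F(\xi)-d\F(\xi_q)\big)h .$$
The first and third terms are $O(N_q^{-\infty})$ in $X^0$, and the second is at most $CN_q^{-2}$. By \eqref{ls}, $\|D_qg\|_0\le CN_q^{-2}\le N_q^{-1}$. Thus $\nu\in\D^{q+1}$.

Letting $q\to\infty$ gives $\F(\xi)=0$, hence $F(z,\nu';\nu)=0$, on $\D'$. Linear stability is the last assertion of Proposition \ref{inv}, and the estimates on $z$ and $\nu'$ follow from Lemma \ref{lind}. If $F(\Ro z^*,\nu;\nu)$ vanishes identically, then all the $w_q$ of that lemma and all the $h_q$ vanish, so $z=\Ro z^*$ and $\nu'=\nu$. \qed

\begin{thebibliography}{99}
\bibitem{BBHM} P. Baldi, M. Berti, E. Haus, R. Montalto, \emph{Time quasi-periodic gravity water waves in finite depth}, Invent. Math. 214 (2018).
\bibitem{Bam} D. Bambusi, \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys. 234 (2003).
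\bibitem{BGMR} D. Bambusi, B. Gr\'ebert, A. Maspero, D. Robert, \emph{Growth of Sobolev norms for abstract linear Schr\"odinger equations}, J. Eur. Math. Soc. 23 (2021).
\bibitem{BBP} M. Berti, L. Biasco, M. Procesi, \emph{KAM theory for the Hamiltonian derivative wave equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{BB} M. Berti, P. Bolle, \emph{A Nash--Moser approach to KAM theory}, Fields Inst. Commun. 75 (2015).
\bibitem{BCP} M. Berti, L. Corsi, M. Procesi, \emph{An abstract Nash--Moser theorem and quasi-periodic solutions for NLW and NLS on compact Lie groups and homogeneous manifolds}, Comm. Math. Phys. 334 (2015).
\bibitem{BFPT} M. Berti, R. Feola, M. Procesi, S. Terracina, \emph{Reducibility of Klein-Gordon equations with maximal order perturbations}, arXiv:2402.11377.
\bibitem{Bou} J. Bourgain, \emph{Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations}, Ann. of Math. 148 (1998).
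\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. 54 (1979).
\bibitem{CW} J. Cresson, S. Wiggins, \emph{A $\lambda$-lemma for normally hyperbolic invariant manifolds}, arXiv:math/0510645.
\bibitem{E} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992).
\bibitem{EGK} L. H. Eliasson, B. Gr\'ebert, S. Kuksin, \emph{KAM for the nonlinear beam equation}, Geom. Funct. Anal. 26 (2016).
\bibitem{EK} L. H. Eliasson, S. Kuksin, \emph{KAM for the nonlinear Schr\"odinger equation}, Ann. of Math. 172 (2010).
\bibitem{FGN} R. Feola, B. Gr\'ebert, T. Nguyen, \emph{Reducibility of Schr\"odinger equation on a Zoll manifold with unbounded potential}, arXiv:1910.10657.
\bibitem{GT} V. Gelfreich, D. Turaev, \emph{Unbounded energy growth in Hamiltonian systems with a slowly varying parameter}, Comm. Math. Phys. 283 (2008).
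\bibitem{G} B. Gr\'ebert, \emph{KAM for KG on $\Sp^2$ and for the quantum harmonic oscillator on $\R^2$}, arXiv:1410.8084.
\bibitem{GP} B. Gr\'ebert, E. Paturel, \emph{KAM for the Klein Gordon equation on $\Sp^d$}, arXiv:1601.00610.
\bibitem{KW} G. Knieper, H. Weiss, \emph{$C^\infty$ genericity of positive topological entropy for geodesic flows on $S^2$}, J. Differential Geom. 62 (2002), 127--141.
\bibitem{Kuk} S. Kuksin, \emph{Nearly integrable infinite-dimensional Hamiltonian systems}, Lecture Notes in Math. 1556, Springer, 1993.
\bibitem{LQS} J. Liu, C. Qi, G. Shi, \emph{KAM for high-dimensional nonlinear quantum harmonic oscillator}, arXiv:2407.19312.
\bibitem{MP} J. Moser, J. P\"oschel, \emph{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. 59 (1984).
\bibitem{Sab} L. Sabbagh, \emph{An inclination lemma for normally hyperbolic manifolds with an application to diffusion}, arXiv:1302.4311.
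\bibitem{SL} Y. Sun, J. Li, \emph{Reducibility of relativistic Schr\"odinger equation with unbounded perturbations}, arXiv:2008.11907.
\bibitem{X} H. Xue, \emph{Quasi-periodic standing waves for reversible quasilinear Klein--Gordon equations}, arXiv:2612.42859.
\end{thebibliography}

\end{document}
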